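\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\wt}{\widetilde}

\title{A short proof of the factoriality theorems\\ for O'Grady's singular moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_v$ be the moduli space of semistable sheaves on a generically polarized
abelian or K3 surface, with Mukai vector $v=2w$ and $w^2=2$. Perego and
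Rapagnetta determined the index of factoriality of $M_v$ and, in the abelian
case, of its Albanese fiber $K_v$. We give a shorter proof of their theorems.
For K3 surfaces, a comparison of two discriminants replaces their reduction to
O'Grady's example. For abelian surfaces, we show that every stable sheaf $E$ in
$M_v$ is isomorphic to a twisted translate of $(-1)^*E$. These isomorphisms
define a single Weil divisor class, which is Cartier neither on $M_v$ nor on
$K_v$. The abelian case uses no deformation of the surface and no Beauville form.
\end{abstract}

\section{Introduction and notations}

A line bundle on the smooth locus of a moduli space of sheaves need not extend
across the singular points. It always does for vector bundles on a curve, by
Dr\'ezet and Narasimhan \cite{DN}. On an abelian or K3 surface, Kaledin, Lehn and
Sorger \cite{KLS} proved the same for generic polarizations and Mukai vectors
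$mw$, with $w$ primitive, $m\geq 2$ and $w^2\geq 2$, except when $m=w^2=2$. This
exception contains the two examples of O'Grady \cite{OG1,OG2}, which Perego
\cite{Pe} showed to be $2$-factorial. It was settled in general by Perego and
Rapagnetta \cite{PR2}. Our purpose is to simplify their proof, which is the only
one we know of.

We work over $\C$. Let $S$ be an abelian or projective K3 surface and
$\wt H(S,\Z)=H^{2*}(S,\Z)$ its Mukai lattice. This is a unimodular lattice with a
weight-two Hodge structure, for which
$\wt H^{1,1}(S)=H^0(S)\oplus H^{1,1}(S)\oplus H^4(S)$. Throughout the paper
$(S,v,H)$ is an \emph{OLS-triple}. This means that $v=2w$, where $w=(r,\xi,s)$
satisfies $w^2=2$, $r\geq 0$ and $\xi\in NS(S)$; that $\xi$ is effective and
$s\neq0$ if $r=0$; and that $H$ is a primitive polarization which is $v$-generic
in the sense of \cite[section 2.1]{PR1}. Genericity ensures that a strictly
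semistable sheaf with Mukai vector $v$ has two Jordan--H\"older factors, both with
Mukai vector $w$.

For $u=v$ or $w$, let $M_u=M_u(S,H)$ be the moduli space of $H$-semistable sheaves
with Mukai vector $u$. When $S$ is abelian, let $\Phi$ be the Fourier--Mukai
transform given by the Poincar\'e bundle $\mathscr P$. A base point $E_0\in M_u$
determines a morphism
$$a_u:M_u\longrightarrow S\times\widehat S,\qquad
a_u(E)=\big(\det\Phi(E)\otimes\det\Phi(E_0)^{-1},\ \det E\otimes\det E_0^{-1}\big),$$
and we put $K_v=K_v(S,H)=a_v^{-1}(0)$. The stable loci are $M_v^s$ and $K_v^s$.

A normal variety $X$, with divisor class group $\Cl(X)$, is locally factorial if
and only if $\Cl(X)=\Pic(X)$. We call it \emph{$2$-factorial} if
$\Cl(X)/\Pic(X)\simeq\Z/2\Z$. The results to be proved are Theorems 1.1 and 1.2 of
\cite{PR2}.

\begin{thm}\label{thm:k3}
Suppose that $S$ is a K3 surface. If $(\gamma,w)=1$ for some
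$\gamma\in\wt H(S,\Z)\cap\wt H^{1,1}(S)$, then $M_v(S,H)$ is $2$-factorial.
Otherwise $(\gamma,w)$ is even for all such $\gamma$, and $M_v(S,H)$ is locally
factorial.
\end{thm}

\begin{thm}\label{thm:ab}
Suppose that $S$ is an abelian surface. Then both $M_v(S,H)$ and $K_v(S,H)$ are
$2$-factorial.
\end{thm}

In \cite{PR2} these theorems are deduced from a description of the second
cohomology of the symplectic resolutions. That description is checked on O'Grady's
examples, with the explicit bases of \cite{R1,R2,Pe}, and is then carried along a
chain of deformations and Fourier--Mukai transforms. For abelian $S$, the space
$M_v$ needs a further argument, which involves class groups of products, the
Leray spectral sequence of the Albanese map and a divisibility criterion in
integral cohomology.

We first observe that the only question is whether the resolution has a line
bundle of odd degree on a general contracted line (Proposition \ref{prop:crit}).

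For a K3 surface, let $e$ be the class of the exceptional divisor and $q$ the
Beauville form. The index $i$ of $v^\perp\oplus\Z e$ in the second cohomology of
the resolution is $1$ or $2$, and comparing discriminants gives $3i^2=2|q(e,e)|$.
So $i=2$, and Theorem \ref{thm:k3} follows quickly. Like \cite{PR2}, we rely here
on the main theorems of \cite{PR1} and \cite{R1}, which we do not reprove. We need
less from them: only Theorem \ref{thm:lattice} below, in which the exceptional
divisor does not appear.

For an abelian surface we use none of the corresponding lattice theory. We write
down an involution $\tau$ of $M_v$ which fixes the singular locus pointwise. At
the most singular points this locus has the same Zariski tangent space as $M_v$,
so $\tau$ is the identity. The lines $\Hom(E,\tau E)$ then form a line bundle,
which has degree one on a pencil of extensions. This settles $M_v$ and $K_v$
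together.

Several ingredients come from earlier work. The relation between O'Grady's
sixfold and the quotient $S/\pm1$ is due to Rapagnetta \cite{R2} and is developed
in \cite{MRS}. Mongardi and Wandel \cite{MW} note that $-1$ acts trivially on the
sixfold; section 3 gives a direct proof of this for all OLS-triples. Pencils of
extensions and the adjunction formula are used in \cite{OG2,Pe,PR2}. The passage
from a class $\beta\in v^\perp$ to $\gamma=(\beta+w)/2$ is the standard gluing of
lattices, used also in \cite{PR2}.

\section{Recall on the moduli spaces and on factoriality}

We state the results that we quote, and derive from the first of them a criterion
for factoriality.

\subsection{The symplectic resolution}

The space $M_w$ is a smooth irreducible projective fourfold, and $M_v$ is a normal
irreducible projective variety of dimension $10$ (see \cite{Y2},
\cite[section 4]{KLS} and \cite[section 2.1]{PR1}). The singular locus of $M_v$ is
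$\Sigma=M_v\setminus M_v^s=\{F\oplus F'\mid F,F'\in M_w\}$, which we give its
reduced structure. It is irreducible of dimension $8$. Let $\Omega\subset\Sigma$
be the locus where $F\simeq F'$. The following is due to O'Grady \cite{OG1} and to
Lehn and Sorger \cite[Th\'eor\`emes 1.1, 2.1, 4.5]{LS}.

\begin{thm}\label{thm:ls}
The blow-up $\pi:\wt M_v\to M_v$ of $\Sigma$ is a symplectic resolution.
\begin{enumerate}
\item Along $\Sigma\setminus\Omega$ the space $M_v$ has transversal $A_1$
singularities, and $\pi$ restricts to a $\PP^1$-bundle over this locus.
\item At a point of $\Omega$ the analytic germ of $M_v$ is $(\C^4\times Z,0)$,
where $Z=\{B\in\mathfrak{sp}_4\mid B^2=0\}$. The singular locus of $Z$ is the cone
of elements of rank at most $1$. The fiber of $\pi$ over such a point is a smooth
quadric threefold.
\end{enumerate}
\end{thm}

The next statement is used only in section 4.1. It combines
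\cite[Theorems 1.6 and 1.7]{PR1} with the computation in \cite{R1} of the
Beauville lattice $U^3\oplus E_8(-1)^2\oplus A_2(-1)$ of O'Grady's tenfold.

\begin{thm}\label{thm:lattice}
If $S$ is K3, then $\wt M_v$ is an irreducible symplectic manifold, and the
discriminant of its Beauville form $q$ has absolute value $3$. There is a Hodge
isometry $\lambda$ from $w^\perp=v^\perp$ onto the sublattice
$\pi^*H^2(M_v,\Z)$ of $H^2(\wt M_v,\Z)$.
\end{thm}

\subsection{The Albanese map}

Let $S$ be abelian and $G=S\times\widehat S$, written additively. For
$g=(p,L)\in G$ and a sheaf $E$, put $g\cdot E=t_p^*E\otimes L$ and $jE=(-1)^*E$.
These operations preserve Mukai vectors, stability and semistability, and
$j(g\cdot E)\simeq(-g)\cdot jE$. Since $\Phi$ exchanges translations and tensor
products, one has
$$a_u(g\cdot E)=a_u(E)+\psi_u(g),$$
where $\psi_u$ is an endomorphism of $G$ which depends linearly on $u$, and
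multiplication by $u^2/2$ factors through $\psi_u$ (see \cite[section 1.2]{Y1},
and also \cite[section 4]{MW}). Thus $\psi_w$ is an automorphism and
$\psi_v=2\psi_w$.

It follows that $G$ acts freely on the irreducible fourfold $M_w$, hence also
transitively. Take any $F\in M_w$ and write $jF\simeq(2c)\cdot F$ with $c\in G$.
Then $F_0=c\cdot F$ satisfies $jF_0\simeq F_0$. So the points of $M_w$ are the
sheaves $F_g=g\cdot F_0$, and $jF_g\simeq F_{-g}$.

As $G$ permutes the fibers of $a_v$ transitively, we may take $F_0\oplus F_0$ as
the base point without changing $K_v$ up to isomorphism. Put
$b=\psi_w^{-1}\circ a_v$. Then $K_v=b^{-1}(0)$ and
\begin{equation}\label{eq:b}
b(F_g\oplus F_h)=g+h,\qquad b(g\cdot E)=b(E)+2g,\qquad b(jE)=-b(E).
\end{equation}
The last equality holds because $\Phi$ and $\det$ commute with $(-1)^*$, which
acts on $\Pic^0$ by inversion.

By (\ref{eq:b}), the action map $K_v\times G\to M_v$ is the base change along $b$
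of the multiplication $2:G\to G$. So it is an \'etale Galois cover with group
$G[2]$, and so is $\wt K_v\times G\to\wt M_v$, where $\wt K_v=\pi^{-1}(K_v)$.
Hence $K_v$ is normal, and $\wt K_v$ is smooth with trivial canonical bundle. The
singular locus of $K_v$ is $\Sigma\cap K_v=\{F_g\oplus F_{-g}\}$, which is
irreducible of dimension $4$. The group $G[2]$ preserves it and permutes the
connected components of $K_v$ transitively, so $K_v$ is irreducible.

\subsection{Factoriality}

Let $X$ be either $M_v$ or $K_v$, and let $\pi:\wt X\to X$ be its resolution. The
fibers over $\Omega$ fill out a set of codimension $3$, so there is a single
exceptional prime divisor $\wt\Sigma$. Let $\ell\simeq\PP^1$ be a general fiber of
$\pi|_{\wt\Sigma}$. We write $\deg$ for the degree on $\ell$ of a line bundle or
of a class in $H^2(\wt X,\Z)$. By adjunction $\deg\wt\Sigma=-2$. The proof below
is the usual descent argument for rational singularities (compare
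\cite[section 12.1]{KM}).

\begin{prop}\label{prop:crit}
The classes of degree zero in $H^2(\wt X,\Z)$ are those of $\pi^*H^2(X,\Z)$. The
variety $X$ is $2$-factorial if $\wt X$ has a line bundle of degree $1$, and is
locally factorial otherwise.
\end{prop}

\begin{proof}
A positive-dimensional fiber of $\pi$ is a line or a smooth quadric threefold. So
it is simply connected, and its second cohomology is generated by an ample class.
As the singular locus of $X$ is irreducible, the fiber also supports an effective
$1$-cycle which is a limit of the curves $\ell$. Therefore a class of degree zero
vanishes on every fiber. By proper base change $R^1\pi_*\Z=0$, and the exact
sequence
$$H^2(X,\Z)\longrightarrow H^2(\wt X,\Z)\longrightarrow H^0(X,R^2\pi_*\Z)$$
gives the first statement.

Now let $L$ be a line bundle of degree zero. Every point of $X$ has a Stein
neighborhood $V$ such that $c_1(L)$ vanishes on $\pi^{-1}(V)$. Since the canonical
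bundle of $\wt X$ is trivial, Grauert--Riemenschneider vanishing gives
$H^1(\pi^{-1}(V),\cO)=0$. By the exponential sequence $L$ is trivial on
$\pi^{-1}(V)$. Hence $\pi_*L$ is invertible and $L\simeq\pi^*\pi_*L$. Thus
$\pi^*\Pic(X)$ is the kernel of $\deg$ on $\Pic(\wt X)$. As
$\Cl(X)=\Pic(\wt X)/\Z\wt\Sigma$, we obtain
$$\Cl(X)/\Pic(X)\simeq\deg\big(\Pic(\wt X)\big)/2\Z\subseteq\Z/2\Z.\eqno\qed$$
\renewcommand{\qedsymbol}{}
\end{proof}

\section{The symmetry of stable sheaves on an abelian surface}

In this section $S$ is abelian. For a semistable sheaf $E$ with Mukai vector $v$
we put
$$\tau E=b(E)\cdot jE.$$

\begin{prop}\label{prop:sym}
If $E$ is stable, then $\tau E\simeq E$.
\end{prop}

\begin{proof}
The formula defines a morphism $\tau:M_v\to M_v$, and we have to show that it is
the identity. By (\ref{eq:b}) we have $b(\tau E)=b(E)$, hence
$\tau^2E\simeq b(E)\cdot(-b(E))\cdot E\simeq E$. Moreover
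$$\tau(F_g\oplus F_h)\simeq(g+h)\cdot(F_{-g}\oplus F_{-h})\simeq F_h\oplus F_g.$$
So $\tau$ is an involution which restricts to the identity on $\Sigma$.

Let $x\in\Omega$. Theorem \ref{thm:ls} gives inclusions of Zariski tangent spaces
$$T_x\Sigma\subseteq T_xM_v\subseteq\C^4\oplus\mathfrak{sp}_4.$$
The first space contains $\C^4$ and the cone of elements of rank $1$. This cone is
invariant under $Sp_4$, so it spans the simple Lie algebra $\mathfrak{sp}_4$.
Hence $T_x\Sigma=T_xM_v$, and $\tau$ acts trivially on
$\mathfrak m_x/\mathfrak m_x^2$. It then acts unipotently on each
$\cO_{M_v,x}/\mathfrak m_x^n$, and a unipotent involution is trivial. So $\tau$
acts trivially on $\cO_{M_v,x}$. As $M_v$ is irreducible, $\tau$ is the identity.
\end{proof}

\section{Factoriality of $M_v$ and $K_v$}

The two parts of this section are independent of each other.

\subsection{The proof of Theorem \ref{thm:k3}}

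Let $S$ be K3. Put $\Lambda=H^2(\wt M_v,\Z)$ and $e=c_1(\wt\Sigma)$. By Theorem
\ref{thm:lattice} and Proposition \ref{prop:crit}, the kernel of
$\deg:\Lambda\to\Z$ is $\lambda(w^\perp)$. We now find all the classes of degree
$1$.

\begin{prop}\label{prop:deg1}
The formula $x_\gamma=\frac12\big(\lambda(2\gamma-w)-e\big)$ defines a bijection
$$\{\gamma\in\wt H(S,\Z)\mid(\gamma,w)=1\}\longrightarrow
\{x\in\Lambda\mid\deg x=1\}.$$
\end{prop}

\begin{proof}
First, $e$ is orthogonal to $\lambda(w^\perp)$. Indeed, differentiating Fujiki's
relation $\int\alpha^{10}=c\,q(\alpha,\alpha)^5$, where $c>0$ (see \cite{Fu}),
gives
$$\int_{\wt\Sigma}\alpha^9=c\,q(\alpha,\alpha)^4\,q(\alpha,e).$$
The left side vanishes if $\alpha$ is a pull-back from $M_v$, because
$\dim\Sigma=8$. So $q(\alpha,e)=0$ for all non-isotropic
$\alpha\in\lambda(w^\perp)$, and hence for all $\alpha\in\lambda(w^\perp)$.

As $\deg e=-2$, the orthogonal sum $\lambda(w^\perp)\oplus\Z e$ consists of the
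classes of even degree, so its index $i$ in $\Lambda$ is $1$ or $2$. As the Mukai
lattice is unimodular, the discriminant of $w^\perp$ has absolute value $w^2=2$.
Therefore
$$2\,|q(e,e)|=3\,i^2.$$
This forces $i=2$ and $|q(e,e)|=6$. In particular there is $x\in\Lambda$ of degree
$1$.

Write $2x+e=\lambda(\beta)$ with $\beta\in w^\perp$. The class $\beta$ is not
divisible by $2$, for otherwise $e$ would be, and $4$ would divide $q(e,e)$. Since
$w^\perp$ is primitive in a unimodular lattice, there is $\gamma\in\wt H(S,\Z)$
such that
$$(\gamma,\delta)=q(x,\lambda(\delta))=\tfrac12(\beta,\delta)
\qquad\text{for all }\delta\in w^\perp.$$
Then $2\gamma-\beta=kw$ for an integer $k$, which is odd because $\beta$ is not
divisible by $2$. Subtracting a multiple of $w$ from $\gamma$, we may assume
$k=1$. Then $(\gamma,w)=1$ and $x=x_\gamma$.

Finally, the two sets in the statement are $\gamma+w^\perp$ and
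$x+\lambda(w^\perp)$, and $x_{\gamma+\delta}=x_\gamma+\lambda(\delta)$ for
$\delta\in w^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k3}]
The classes $w$ and $e$ have type $(1,1)$ and $\lambda$ is a Hodge isometry. So
$x_\gamma$ has type $(1,1)$ if and only if $\gamma$ does. By Proposition
\ref{prop:deg1} and the Lefschetz theorem on $(1,1)$-classes, $\wt M_v$ has a line
bundle of degree $1$ if and only if $(\gamma,w)=1$ for some integral $\gamma$ of
type $(1,1)$. If there is no such $\gamma$, then the products of $w$ with integral
$(1,1)$-classes are all even, as they form a subgroup of $\Z$ containing $w^2=2$.
Now apply Proposition \ref{prop:crit}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:ab}}

Let $S$ be abelian. By Proposition \ref{prop:crit} it is enough to find a line
bundle on $M_v^s$ whose restriction to $K_v^s$ does not extend to $K_v$.

We construct it on a slightly larger space. Let $Y$ be the moduli space of
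\emph{simple} semistable sheaves with Mukai vector $v$. It is open in the
algebraic space of simple sheaves \cite{AK}, so by Mukai's theorem \cite{Mu} it is
smooth and symplectic of dimension $10$. It is not separated, but this will not
matter. Universal sheaves exist \'etale locally on $Y$. The natural morphism
$\rho:Y\to M_v$ is an isomorphism over $M_v^s$.

\begin{lem}\label{lem:D}
The complement of $M_v^s$ in $Y$ is a smooth divisor $D$. It is a $\PP^1$-bundle
over $\{(g,h)\in G\times G\mid g\neq h\}$, whose fiber
$C_{g,h}=\PP\Ext^1(F_h,F_g)$ parameterizes the non-split extensions
\begin{equation}\label{eq:ext}
0\longrightarrow F_g\longrightarrow E\longrightarrow F_h\longrightarrow0.
\end{equation}
The morphism $\rho$ contracts $C_{g,h}$, and $D\cdot C_{g,h}=-2$.
\end{lem}

\begin{proof}
A strictly semistable sheaf $E$ fits in an extension (\ref{eq:ext}), and it is
simple exactly when $g\neq h$ and the extension does not split. In that case $F_g$
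is its only subsheaf with Mukai vector $w$, since another one would be stable and
would split (\ref{eq:ext}). Moreover $\Hom(F_g,F_h)=0$. So the relative Quot space
of quotients with Mukai vector $w$, which is proper over $Y$, has fibers that are
empty or a single reduced point. It is therefore a closed subspace $D$ of $Y$.

By construction $D$ is the moduli space of the non-split extensions (\ref{eq:ext})
with $g\neq h$, up to scalars. For $g\neq h$ we have
$\Hom(F_h,F_g)=\Ext^2(F_h,F_g)=0$ and $\dim\Ext^1(F_h,F_g)=w^2=2$. By base change
the latter spaces form a vector bundle, and $D$ is its projectivization. So $D$ is
smooth of dimension $9$. All points of $C_{g,h}$ map to $F_g\oplus F_h$. As the
canonical bundle of $Y$ is trivial, adjunction gives
$D\cdot C_{g,h}=K_D\cdot C_{g,h}=-2$.
\end{proof}

\begin{lem}\label{lem:N}
The spaces $\Hom(E,\tau E)$, for $E\in Y$, are the fibers of a line bundle $N$ on
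$Y$, which has degree $1$ on every $C_{g,h}$.
\end{lem}

\begin{proof}
If $E$ is stable, then $\Hom(E,\tau E)$ is a line by Proposition \ref{prop:sym}.
If $E\in C_{g,h}$, then $b(E)=g+h$, and (\ref{eq:ext}) gives a non-split extension
$$0\longrightarrow F_h\longrightarrow\tau E\longrightarrow F_g\longrightarrow0.$$
Hence $\Hom(F_g,\tau E)=0$, and
\begin{equation}\label{eq:hom}
\Hom(E,\tau E)=\Hom(F_h,\tau E)=\Hom(F_h,F_h)
\end{equation}
is again a line.

The operation $\tau$ makes sense for a family $\cE$ over a base $T$. If
$(p,L):T\to S\times\widehat S$ is the morphism given by $b$, then $\tau\cE$ is the
pull-back of $\cE$ by $(z,t)\mapsto(-z-p(t),t)$, tensored with
$(\mathrm{id}_S\times L)^*\mathscr P$. Take for $\cE$ a local universal sheaf on
$Y$. The base is reduced and the dimension of $\Hom(E,\tau E)$ is constant, so
$p_{T*}\mathscr Hom(\cE,\tau\cE)$ is a line bundle whose formation commutes with
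base change. Local isomorphisms between universal sheaves are unique up to units
on the base, and conjugation by such a unit is trivial. So these line bundles glue
to a line bundle $N$ on $Y$.

Over $C=C_{g,h}$ we may compute $N$ with the universal extension
$$0\longrightarrow F_g\boxtimes\cO_C(1)\longrightarrow\cE\longrightarrow
F_h\boxtimes\cO_C\longrightarrow0.$$
Here $b$ is constant, so $\tau\cE$ has the subsheaf $F_h\boxtimes\cO_C(1)$. By
(\ref{eq:hom}),
\[
N|_C\simeq p_{C*}\mathscr Hom\big(F_h\boxtimes\cO_C,\,F_h\boxtimes\cO_C(1)\big)
\simeq\cO_C(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ab}]
By (\ref{eq:b}), the morphism $b\circ\rho:Y\to G$ is equivariant for a transitive
action of $G$ on the target. So its fiber $Y_0=\rho^{-1}(K_v)$ is smooth. The
complement of $K_v^s$ in $Y_0$ is $D_0=D\cap Y_0$. This is a $\PP^1$-bundle over
$\{(g,-g)\mid 2g\neq0\}$, hence a prime divisor. Let $C$ be one of its fibers.

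Suppose that $N|_{K_v^s}$ extends to a line bundle $N'$ on $K_v$. Then $N|_{Y_0}$
and $\rho^*N'$ are isomorphic away from $D_0$, so
$$N|_{Y_0}\simeq\rho^*N'\otimes\cO(kD_0)$$
for some integer $k$. Taking degrees on $C$, Lemmas \ref{lem:D} and \ref{lem:N}
give $1=-2k$, which is impossible. Nor can $N|_{M_v^s}$ extend to $M_v$, since an
extension would restrict to $K_v$. Thus neither $K_v$ nor $M_v$ is locally
factorial, and by Proposition \ref{prop:crit} both are $2$-factorial.
\end{proof}

\begin{rem}
For $E\in K_v^s$ we have $\tau E=jE$, and $\varphi\mapsto j(\varphi)\circ\varphi$
trivializes $N^{\otimes2}$ on $K_v^s$. The extensions of $N|_{K_v^s}$ to $\wt K_v$
have odd degree, and the one of degree $-1$ is therefore a square root of
$\cO(\wt\Sigma)$. This gives a modular description of the square root found in
\cite{R2}, which \cite{PR2} obtains for general $v$ by deformation.
\end{rem}

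\end{document}
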